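\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\rmd{{\rm d}}
\def\one{\mathbf{1}}
\def\cR{\mathcal{R}}
\def\cG{\mathcal{G}}
\def\T{\mathbb{T}}
\def\Loc{\mathrm{Loc}}

\begin{document}

\title[Strongly VRJP on a locally finite graph]{Strongly vertex-reinforced jump process on a locally finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vertex-reinforced jump processes with a reciprocally integrable weight function $w$ on graphs with unbounded degrees. We determine how fast the degrees may grow if the process is to spend, almost surely, all but a finite amount of time at one vertex. For $w(t)=t^\alpha$ with $\alpha>1$ and unit initial local times, the critical degree at distance $n$ from the starting point is $\big(\frac{\alpha}{\pi}\sin(\frac{\pi}{\alpha})\log n\big)^{\alpha/(\alpha+1)}$, and the constant is sharp. On any finite connected graph, we also bound the joint law of the finite local times from above and from below by a product measure. For $w(t)=t^\alpha$, their sum has a tail of exact order $x^{1-\alpha}$.\\

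\textbf{R\'esum\'e.} Nous d\'eterminons la croissance critique des degr\'es pour la localisation presque s\^ure d'un processus de sauts fortement renforc\'e par sites. Sur tout graphe fini connexe, nous comparons en outre la loi des temps locaux finis \`a une mesure produit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected, locally finite simple graph with at least two vertices, and fix $o\in V$. We write $u\sim v$ when $u$ and $v$ are neighbours, and $|v|$ for the distance from $o$ to $v$. The \textit{vertex-reinforced jump process} (VRJP) with weight function $w$ is the process $X$ on $V$, started from $o$, that obeys two rules:
\begin{enumerate}
\item[i.] each vertex $v$ carries a local time $L(v,t)=\ell_v+\int_0^t\one_{\{X_s=v\}}\rmd s$, where $\ell_v>0$;
\item[ii.] conditionally on its past up to time $t$, the process jumps to each neighbour $v$ of $X_t$ at rate $w(L(v,t))$.
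\end{enumerate}
The reinforcement is \textit{strong} when $1/w$ is integrable at infinity. Let $\cR$ be the range of $X$, that is, the set of visited vertices. We denote by $\Loc(v)$ the event that $\cR$ is finite, $L(v,\infty)=\infty$ and $L(u,\infty)<\infty$ for all $u\ne v$. We say that $X$ \textit{localizes} if $\Loc(v)$ occurs for some $v$, and that $X$ is \textit{transient} if it visits every vertex finitely often.

The model was proposed by Werner. Its linear version was analysed by Davis and Volkov \cite{DV02,DV04}, and Sabot and Tarr\`es \cite{ST15} represented it as a mixture of time-changed Markov processes. For strong reinforcement, Raimond and Nguyen \cite{RN} proved by stochastic approximation that $X$ localizes almost surely when $G$ is complete and $w(t)=t^\alpha$ with $\alpha>1$. Collevecchio, Nguyen and Volkov \cite{CNV} proved localization on $\mathbb Z$ for increasing weights satisfying a regularity condition. The work closest to ours is that of Collevecchio and Nguyen \cite{CN}, on graphs of bounded degree. They show that the range is finite for every non-decreasing strong weight. They obtain localization when $w$ is moreover $C^1$ and satisfies growth conditions that hold for regularly varying functions of index larger than one, and they conjecture that these assumptions on $w$ can be dropped.

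This paper strengthens the theorem of \cite{RN} in two directions. We first allow the degrees to be unbounded, and we find the rate of growth at which almost sure localization breaks down, including its constant. We then quantify, on every finite graph, the statement that all local times but one are bounded, by giving matching upper and lower bounds on their law. No monotonicity or smoothness of $w$ is needed.

Section \ref{sec:main} states the results and sketches their proofs, and Section \ref{sec:prelim} collects some elementary facts. Section \ref{sec:reversal} treats finite graphs by means of a time reversal. We prove localization below the critical growth in Section \ref{sec:loc}, and non localization above it in Section \ref{sec:nonloc}.

\section{Main results and outline of proofs}\label{sec:main}

The following hypothesis is in force throughout the paper.

\begin{hypothesis}\label{hyp}
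The initial local times lie in an interval $[\ell_*,\ell^*]\subset(0,\infty)$. The function $w:[\ell_*,\infty)\to(0,\infty)$ is Borel, both $w$ and $1/w$ are bounded on bounded intervals, and $\int_{\ell_*}^\infty \rmd t/w(t)<\infty$.
\end{hypothesis}

The critical growth is expressed through the function
\begin{equation}\label{eq:Gamma}
\Gamma(d)=\int_{\ell_*}^\infty\frac{(\lambda d)^2}{\lambda d+w(t)}\,\rmd t,
\qquad\text{where}\quad \lambda=\lim_{\delta\downarrow0}\ \sup_{[\ell_*,\ell^*+\delta]}w .
\end{equation}
If $\ell_*=\ell^*$ and $w$ is right-continuous at this point, then $\lambda$ is simply the initial weight $w(\ell_*)$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $(D_n)_{n\ge0}$ be a non-decreasing sequence of integers with $D_0\ge2$, and set
$$\kappa=\liminf_{n\to\infty}\frac{\Gamma(D_n)}{\log n}.$$
\begin{enumerate}
\item[(a)] If $\kappa<1$, then $X$ localizes almost surely on every graph such that $\deg v\le D_{|v|}$ for all $v$.
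\item[(b)] Suppose that $\ell_*=\ell^*$ and that $w$ is right-continuous at $\ell_*$. If $\kappa>1$, then $X$ is transient with positive probability on the tree such that $\deg v=D_{|v|}$ for all $v$.
\end{enumerate}
\end{theorem}

For example, take $\ell_*=\ell^*=1$. If $w(t)=t^\alpha$ with $\alpha>1$, then $\Gamma(d)\sim\frac{\pi}{\alpha\sin(\pi/\alpha)}\,d^{1+1/\alpha}$, and the critical growth is
$$D_n\sim\Big(\frac{\alpha\sin(\pi/\alpha)}{\pi}\,\log n\Big)^{\alpha/(\alpha+1)}.$$
If $w(t)=e^{t-1}$, then $\Gamma(d)=d\log(1+d)$, and the critical growth is $D_n\sim\log n/\log\log n$. Bounded degrees give $\kappa=0$, so that part (a) contains the localization theorems of \cite{RN,CNV,CN}. We also obtain an exact criterion for localization under all strong weights at once.

\begin{corollary}\label{cor:universal}
Let $\ell_*=\ell^*=1$ and let $(D_n)$ be as above. The following are equivalent.
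\begin{enumerate}
\item[(i)] For every $w$ satisfying Hypothesis \ref{hyp}, $X$ localizes almost surely on every graph such that $\deg v\le D_{|v|}$ for all $v$.
\item[(ii)] $\liminf_{n\to\infty}D_n/\sqrt{\log n}<\infty$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main}(a) follows from an inequality which holds on every locally finite graph. Let $\Delta_v$ be the largest degree among $v$ and its neighbours.

\begin{theorem}\label{thm:paths}
For every $\epsilon>0$ there is $c>0$, depending only on $\epsilon$, $w$, $\ell_*$ and $\ell^*$, such that
\begin{equation}\label{eq:trap}
\P[\Loc(v)]\ge c\,e^{-(1+\epsilon)\Gamma(\Delta_v)}\,\P[v\in\cR]\qquad\text{for all }v\in V.
\end{equation}
If $\sum_n e^{-(1+\epsilon)\Gamma(\Delta_{v_n})}=\infty$ along every infinite self-avoiding path $(v_n)$ starting from $o$, then $X$ localizes almost surely.
\end{theorem}

Our last theorem describes the bounded local times. Set
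$$\nu(\rmd x)=\frac{\rmd x}{w(x)}\quad\text{on }[\ell_*,\infty),\qquad y(x)=\int_x^\infty\frac{\rmd t}{w(t)} .$$
When $G$ is finite, let $\nu_v$ be the product measure $\nu^{\otimes (V\setminus\{v\})}$, and write $L^v(t)=(L(u,t))_{u\neq v}$.

\begin{theorem}\label{thm:law}
Let $G$ be finite and let $v\in V$.
\begin{enumerate}
\item[(a)] If $\limsup_{t\to\infty}t^{-1}\log w(t)\le0$, then there is $C<\infty$ such that for all Borel sets $A$,
$$\P[\Loc(v),\ \cR=V,\ L^v(\infty)\in A]\le C\nu_v(A).$$
\item[(b)] If $\inf w>0$ and $a>\ell^*$, then there is $c>0$ such that for all Borel sets $A\subset[a,\infty)^{V\setminus\{v\}}$,
$$\P[\Loc(v),\ \cR=V,\ L^v(\infty)\in A]\ge c\,\nu_v(A).$$
\item[(c)] Under both assumptions on $w$, and for $1\le k<|V|$, the probability that at least $k$ of the finite local times exceed $x$ lies between two positive multiples of $y(x)^k$ for all large $x$.
\end{enumerate}
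\end{theorem}

In the setting of \cite{RN}, and indeed for $w(t)=t^\alpha$ on any finite graph, the total time spent away from the localization vertex therefore exceeds $x$ with probability of order $x^{1-\alpha}$. Its moment of order $p>0$ is finite if and only if $p<\alpha-1$.

We do not treat the case $\kappa=1$ of Theorem \ref{thm:main}. We also do not know whether, on an arbitrary locally finite graph, $X$ is almost surely transient when it does not localize. This is true on trees (Remark \ref{rem:trees}).

The proofs are organized as follows. On a finite graph, reversing time turns $X$ into a process with the same jump rates and decreasing local times, provided that the initial local times are distributed according to $\nu$ (Lemma \ref{lem:reversal}). Since $\nu$ is a finite measure, this excludes two infinite local times, and it also leads to Theorem \ref{thm:law}. For linear weights, the reversed process was introduced by Sabot and Tarr\`es \cite{ST16}. Our use of it is in the spirit of Aizenman's criterion \cite{Aiz} for a measure preserving flow to avoid a set. Bounds by products of reciprocal weights were obtained for edge-reinforced walks by Cotar and Limic \cite{CL}, and used to prove localization by Cotar and Thacker \cite{CT}. For the tails of the losing colours in P\'olya urns, see \cite{GG}.

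To see where $\Gamma$ comes from, suppose that all degrees near $v$ equal $d$, and that $L(v,\cdot)=t$ while the other local times have hardly moved. The process leaves $v$ at rate about $\lambda d$, and then fails to come straight back with probability about $\lambda d/(\lambda d+w(t))$. Integrating over $t$, it never fails with probability about $e^{-\Gamma(d)}$. In Section \ref{sec:loc} we turn this into the lower bound \eqref{eq:trap}, which can be summed over $v$ because the events $\Loc(v)$ are disjoint. Trapping in a star, and controlling the time spent next to unvisited vertices, are both used in \cite{CN} for bounded degrees; here we need the exact exponential cost. In Section \ref{sec:nonloc} we show that on a tree with large degrees there is no cheaper way to be trapped. This relies on a percolation argument, related to the branching process method of Collevecchio \cite{Col}.

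\section{Preliminary notation and facts}\label{sec:prelim}

A \textit{state} is a pair $z=(i,x)$ with $i\in V$ and $x\in[\ell_*,\infty)^V$. We set $Z_t=(X_t,L(\cdot,t))$, and write $\P_z$ for the law of the process started from $Z_0=z$.

\medskip
1. \textbf{Construction.} (see \cite[Section 2]{CN}) Attach to the oriented edges $(i,j)$ independent Poisson processes $N^{ij}$ of rate one, called \textit{clocks}. The process jumps from $i$ to $j$ whenever
$$A^{ij}_t=\int_0^t\one_{\{X_s=i\}}\,w(L(j,s))\,\rmd s$$
reaches a point of $N^{ij}$. The jump rates are constant during each sojourn, so the holding times are conditionally exponential, and $Z$ is a strong Markov process. It makes infinitely many jumps, and is defined up to the limit $\zeta\le\infty$ of the jump times. By $L(v,\infty)$ we mean the limit of $L(v,t)$ as $t\uparrow\zeta$.

\medskip
2. \textbf{Counting jumps.} Let $i\sim j$ and suppose that $L(j,\infty)<\infty$. Then $w(L(j,\cdot))$ is bounded and bounded away from zero, so there are infinitely many jumps from $i$ to $j$ if and only if $L(i,\infty)=\infty$. Consequently, if all local times are finite, then $X$ is transient. If $\cR$ is finite, then some local time is infinite and $\zeta=\infty$. On $\Loc(v)$, all but finitely many jumps start or end at $v$, and every neighbour of $v$ is visited infinitely often.

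\medskip
3. \textbf{Subgraphs.} The same clocks and initial local times define a VRJP on any connected subgraph of $G$. On the event $\{\cR=S\}$, the process $X$ coincides with the VRJP on the subgraph induced by $S$. Now let $G$ be a tree and let $G'$ be a subtree. An excursion out of $G'$ can only re-enter $G'$ at the vertex from which it left, and it changes neither the local times nor the clocks of $G'$. Hence $X$, watched only while it is in $G'$, follows an initial segment of the VRJP on $G'$ started from the vertex closest to $X_0$. This is the \textit{restriction principle} of \cite{DV02,DV04}.

\medskip
4. \textbf{The function $\psi$.} For $s>0$, set
$$\psi(s)=\int_{\ell_*}^\infty\frac{s}{s+w(t)}\,\rmd t,\qquad\text{so that}\quad\Gamma(d)=\lambda d\,\psi(\lambda d).$$
As $s\to\infty$, $\psi(s)$ increases to infinity and $\psi(s)/s$ decreases to zero. Thus $\Gamma$ is increasing, $\Gamma(d)/d\to\infty$ and $\Gamma(d)/d^2\to0$. If $(x_k)$ is a Poisson process of rate $\gamma$ on $(\ell_*,\infty)$, with independent standard exponential marks $(\xi_k)$, then the exponential formula for Poisson processes gives
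\begin{equation}\label{eq:campbell}
\E\Big[\exp\Big(-s\sum_k\frac{\xi_k}{w(x_k)}\Big)\Big]=e^{-\gamma\psi(s)}.
\end{equation}

\section{Time reversal on a finite graph}\label{sec:reversal}

Except in Proposition \ref{prop:finite}, the graph $G$ is finite in this section.

\subsection{The reversal identity}
Fix $b\in[\ell_*,\infty)^V$. For $i\in V$ and $r\ge b_i$, let $\mu_{i,r}$ be the finite measure on the states $(i,x)$ with $x_i=r$ given by $\prod_{j\ne i}\one_{\{x_j>b_j\}}\nu(\rmd x_j)$. Set
$$\sigma=\sum_{i\in V}\mu_{i,b_i},\qquad \tau_{v,r}=\inf\{t\ge0:L(v,t)=r\}.$$
The \textit{reversed process} $\hat Z=(\hat X,\hat L)$ jumps to each neighbour $j$ of $\hat X_t$ at rate $w(\hat L(j,t))$, but the local time of the occupied vertex decreases at unit speed. It is stopped at the first time $\hat\tau$ at which $\hat L(j,\cdot)=b_j$ for some $j$. For a given starting state, $\hat\tau$ and the jump rates are bounded, so it makes finitely many jumps. We denote its law by $\hat\P_z$.

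\begin{lemma}\label{lem:reversal}
For $v\in V$, $r>b_v$ and non-negative Borel functions $f$ and $g$,
\begin{equation}\label{eq:reversal}
\int\sigma(\rmd z)\,g(z)\,\E_z\big[f(Z_{\tau_{v,r}});\ \tau_{v,r}<\infty\big]
=\int\mu_{v,r}(\rmd z)\,f(z)\,\hat\E_z\big[g(\hat Z_{\hat\tau})\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix a nearest-neighbour path $i_0,\dots,i_n=v$. We compare the contribution to the left side of the trajectories that follow this path up to $\tau_{v,r}$ with the contribution to the right side of those that follow it backwards up to $\hat\tau$.

Let $m_j$ be the number of occurrences of $j$ in the path. A forward trajectory is described by the lists
$$x_j^0<x_j^1<\dots<x_j^{m_j},\qquad j\in V,$$
which give the local time of $j$ initially and after each sojourn at $j$, the last sojourn at $v$ being cut at $\tau_{v,r}$. The constraints are $x^0_{i_0}=b_{i_0}$, $x_v^{m_v}=r$, and $x_j^0>b_j$ for $j\ne i_0$. The same lists, read from right to left, describe the reversed trajectories. On either side, the $|V|-1$ free starting coordinates and the $n$ complete holding times are mapped to the free entries of the lists by an affine change of variables of Jacobian one. It remains to compare the two densities.

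Corresponding sojourns have the same duration and the same total jump rate on both sides, because this rate depends only on the local times of unoccupied vertices. The exponential factors are therefore equal. The other factors come from the starting measure and from the rates of the jumps that occur. If $m_j=0$, the vertex $j$ contributes $1/w(x_j^0)$ on both sides. If $m_j\ge1$, we claim that it contributes
\begin{equation}\label{eq:inner}
w(x_j^1)\cdots w(x_j^{m_j-1})
\end{equation}
on both sides. In the forward direction, the jumps into $i_0$ give exactly \eqref{eq:inner}. For $j\ne i_0$, the first jump into $j$ gives the additional factor $w(x^0_j)$, which cancels the density of $\nu$. In the reversed direction, the jumps into $v$ give exactly \eqref{eq:inner}. For $j\ne v$, the first jump into $j$ gives the additional factor $w(x_j^{m_j})$, which again cancels the density of $\nu$. Summing over all paths proves \eqref{eq:reversal}.
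\end{proof}

\begin{proposition}\label{prop:finite}
On any locally finite graph, $X$ localizes almost surely on the event that $\cR$ is finite.
\end{proposition}

\begin{proof}
There are countably many finite subsets of $V$. By item 3 of Section \ref{sec:prelim}, we may thus assume that $G$ is finite and work on the event $\{\cR=V\}$. By item 2, it suffices to show that for $u\ne v$ the event $B=\{L(u,\infty)=L(v,\infty)=\infty\}$ is negligible there.

Take $b=(\ell_j)_{j\in V}$ and fix $x$. On $B$, we have $\tau_{v,r}<\infty$ and $L(u,\tau_{v,r})>x$ for all large $r$. Fatou's lemma and \eqref{eq:reversal} with $g=1$ yield
$$\int\sigma(\rmd z)\,\P_z[B]\le y(x)\,y(\ell_*)^{|V|-2}.$$
Letting $x\to\infty$, we get $\P_z[B]=0$ for $\sigma$-almost every $z$.

Let $T$ be the first time at which all vertices have been visited, and fix the sequence of vertices visited up to $T$, ending at $k$. Then $L(k,T)=\ell_k$. The holding times before $T$ have a joint density, and the variables $L(j,T)-\ell_j$, $j\ne k$, are their sums over disjoint non-empty groups. So the law of $Z_T$ on $\{T<\infty\}$ is absolutely continuous with respect to $\sigma$. The strong Markov property gives $\P[B,\ T<\infty]=0$.
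\end{proof}

\begin{remark}
Take all $b_j$ equal to a number $b$, take $g=1$, let $f$ be a bounded continuous function of $(x_u)_{u\ne v}$, and let $r\to\infty$ in \eqref{eq:reversal}. We obtain an exactly solvable case. Start $X$ at a uniform vertex with local time $b$, and give the other vertices independent local times with density proportional to $1/w$ on $(b,\infty)$. Then, on every finite connected graph, the localization vertex is uniform, and given this vertex the other final local times are again independent with that density.
\end{remark}

\subsection{Upper bound on the law of the local times}

\begin{proof}[Proof of Theorem \ref{thm:law}(a)]
Keep $b=(\ell_j)_{j\in V}$ and the cover time $T$. We show by induction on $|V|$ that there is $C<\infty$ such that
\begin{equation}\label{eq:upper}
\P\big[T\le\tau_{i,r}<\infty,\ Z_{\tau_{i,r}}\in\cdot\,\big]\le C\mu_{i,r}\qquad\text{for all } i\in V\text{ and }r>\ell_i.
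\end{equation}
For the graph reduced to $o$, on which $X$ never jumps, this holds with $C=1$. For a larger graph, by the strong Markov property and \eqref{eq:reversal} with $g=1$, it is enough to bound the law of $Z_T$ on $\{T<\infty\}$ by a multiple of $\sigma$.

Suppose that the jump at time $T$ is from $i$ to $k$. Then $G'=G\setminus\{k\}$ is connected and contains $o$. We mark with a prime the objects attached to the VRJP on $G'$. Until it jumps to $k$, the process $X$ coincides with $X'$, and such a jump occurs at rate $w(\ell_k)$ while $X'$ is at a neighbour of $k$. Given $X'$, the probability that it has not occurred by time $\tau'_{i,r}$ is at most $e^{-w(\ell_k)(r-\ell_i)}$. Use $r=L'(i,t)$ as the variable of integration. For any non-negative Borel function $f$ of $(x_j)_{j\ne k}$,
\begin{align*}
\E\big[f(L^k(T));\ &T<\infty,\ X_{T-}=i,\ X_T=k\big]\\
&\le\int_{\ell_i}^\infty w(\ell_k)e^{-w(\ell_k)(r-\ell_i)}\,
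\E\big[f(L'(\cdot,\tau'_{i,r}));\ T'\le\tau'_{i,r}<\infty\big]\,\rmd r\\
&\le C'\,w(\ell_k)\,\sup_{r\ge\ell_i}\big(w(r)e^{-w(\ell_k)(r-\ell_i)}\big)\int f\,\rmd\mu_{k,\ell_k}.
\end{align*}
The last line uses the induction hypothesis and $\rmd r=w(r)\nu(\rmd r)$. The supremum is finite by the assumption on $w$. Summing over $(i,k)$ proves \eqref{eq:upper}.

Let $A$ be open. On the event in the statement, $T\le\tau_{v,r}<\infty$ and $L^v(\tau_{v,r})\in A$ for all large $r$. Fatou's lemma and \eqref{eq:upper} bound its probability by $C\nu_v(A)$. Outer regularity extends the bound to Borel sets.
\end{proof}

\subsection{Lower bound on the law of the local times}
We now take all $b_j$ equal to a number $b$. The main step is to show that the reversed process comes down from arbitrarily large local times with probability bounded away from zero.

\begin{lemma}\label{lem:down}
Suppose that $w_*:=\inf w>0$ and let $a>b$. There are $M<\infty$ and $c>0$ such that
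$\hat\P_z[\max_j\hat L(j,\hat\tau)\le M]\ge c$ for every state $z=(i,x)$ with $x\in[a,\infty)^V$.
\end{lemma}

\begin{proof}
Set $d=|V|$. We prove the following claim. \textit{Given $b<a'<a\le K$, there are $K'\ge K$ and $c'>0$ with this property: if $x\in[a,\infty)^V$ and $H=\{j:x_j>K\}$ is not empty, then with probability at least $c'$ the reversed process reaches a state in which all local times are at least $a'$ and some vertex of $H$ has local time at most $K'$.}

The lemma follows by applying the claim at most $d$ times, with levels $a=a_0>\dots>a_d>b$ and the resulting thresholds $a=K_0\le\dots\le K_d=M$. Indeed local times only decrease, so after $m$ steps at least $m$ of them are at most $K_m$.

To prove the claim, set $U=V\setminus H$, $\eta=(a-a')/2$ and $q=d\sup_{[\ell_*,K]}w$. The total rate of jumps into $U$ never exceeds $q$. Let $\rho$ be the first time at which a vertex of $H$ has local time at most $K'$. We may assume that $\rho>0$.

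From a vertex of $U$, the jumps that decrease the distance to $H$ have total rate at least $w_*$, and the others have total rate at most $q$. So $H$ is reached within time $\eta$ with probability at least $(1-e^{-w_*\eta/d})^d e^{-q\eta}$. From then on, call \textit{outing} a sojourn at a vertex of $U$ that begins with a jump from $H$ before $\rho\wedge\hat\tau$. If this jump is from a vertex $j$ with local time $r$, the rate of return to $j$ is $w(r)$. The outing then has mean duration at most $1/w(r)$, and ends with a jump into $U$ with probability at most $q/w(r)$. While the process is at $j$, outings begin at rate at most $q$, and $r$ decreases at unit speed within $(K',\infty)$. Hence the expected total duration of the outings is at most $dq\,y(K')$, and the expected number of outings that end with a jump into $U$ is at most $dq^2y(K')$.

Choose $K'$ so large that, with probability at least $1/2$, the outings last at most $\eta$ in total and none ends with a jump into $U$. In that case the time spent in $U$ before $\rho\wedge\hat\tau$ is at most $2\eta$. All local times are then at least $a'>b$ at time $\rho\wedge\hat\tau$, so $\rho<\hat\tau$. This proves the claim.
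\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}(b) and (c)]
Choose $b\in(\ell^*,a)$ and take $M\ge a$ from Lemma \ref{lem:down}. Let $g$ be the indicator that all local times are at most $M$, and let $T_b$ be the first time at which all local times of $X$ are at least $b$. We first check that, for some $c_1>0$,
\begin{equation}\label{eq:entrance}
\P[T_b<\infty,\ Z_{T_b}\in\rmd z]\ge c_1\,g(z)\,\sigma(\rmd z).
\end{equation}
For $i\in V$, fix a path from $o$ to $i$ that visits every vertex. Let $n$ be its length, and let $0<\eta<(b-\ell^*)/n$. Require that $X$ follows this path, that every sojourn other than the last one at each vertex is shorter than $\eta$, and that the final sojourn lasts until the local time of $i$ reaches $b$. For $j\ne i$, the duration of the last sojourn at $j$ can bring $L(j,T_b)$ to any value in $(b,M]$. On these trajectories, the joint density of the holding times is bounded below, because $w$ and $1/w$ are bounded on $[\ell_*,M]$. Integrating out the short sojourns gives \eqref{eq:entrance}.

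Let $A\subset[a,\infty)^{V\setminus\{v\}}$ be compact and let $r>M$. The strong Markov property at $T_b$, followed by \eqref{eq:entrance}, \eqref{eq:reversal} and Lemma \ref{lem:down}, gives
$$\P[\tau_{v,r}<\infty,\ L^v(\tau_{v,r})\in A]\ge c_1c\,\nu_v(A).$$
The same lower bound holds for the probability that this event occurs for infinitely many integers $r$. In that case $\Loc(v)$ holds and $L^v(\infty)\in A$, which forces $\cR=V$. Inner regularity completes the proof of (b).

The lower bound in (c) follows from (b), with $A$ the set where $k$ given coordinates exceed $x$ and the others exceed $a$. For the upper bound, let $x>\ell^*$, so that only visited vertices can have a local time above $x$. Decompose according to the range $S$ and the localization vertex, apply (a) to the subgraph induced by $S$, and sum over the choices of $k$ vertices.
\end{proof}

\section{Localization below the critical growth}\label{sec:loc}

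We return to a general locally finite graph. Fix $\lambda'>\lambda$, and choose $\delta>0$ such that $w\le\lambda'$ on $[\ell_*,\ell^*+2\delta]$. Then choose $s_0$ such that $\lambda'\psi(s)/s\le\delta/2$ for all $s\ge s_0$. We call a state $(v,x)$ \textit{fresh at $v$} if $x_u\le\ell^*+\delta$ for all $u$ at distance one or two from $v$.

\begin{lemma}\label{lem:star}
If $z$ is fresh at $v$ and $s\ge\max(s_0,\lambda'\Delta_v)$, then
$$\P_z[\Loc(v)]\ge\Big(\tfrac12\,e^{-\lambda'\psi(s)}\Big)^{\deg v}.$$
\end{lemma}

\begin{proof}
Write $z=(v,x)$. For the neighbours $u$ of $v$, take independent Poisson processes $\Pi_u$ of rate $\lambda'$ on $(x_v,\infty)$. Give each point three independent marks: $U$ uniform on $(0,1)$, and $\xi,\xi'$ standard exponential.

We realize the process as follows. When the local time of $v$ reaches a point $r$ of $\Pi_u$, the process jumps to $u$ if $U\le w(L(u,\cdot))/\lambda'$. It returns to $v$ after time $\xi/w(r)$, unless it first jumps to another neighbour of $u$. The latter jump is due after time $\xi'/q$, where $q$ is the total weight of these other neighbours. This gives the correct jump rates as long as all jumps have started or ended at $v$ and at most time $\delta$ has been spent at each neighbour of $v$. During that period, $q\le\lambda'\Delta_v\le s$.

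Call a point $r$ \textit{good} if $\xi/w(r)<\xi'/s$, and \textit{bad} otherwise. It is bad with probability $s/(s+w(r))$. So $\Pi_u$ has no bad point with probability at least $e^{-\lambda'\psi(s)}$. The good points are independent of the bad ones, and the sum of $\xi/w(r)$ over the good points has mean
$$\lambda'\int_{x_v}^\infty\frac{w(r)}{(s+w(r))^2}\,\rmd r\le\frac{\lambda'\psi(s)}{s}\le\frac\delta2 .$$
By Markov's inequality, with probability at least $\frac12e^{-\lambda'\psi(s)}$ the process $\Pi_u$ has no bad point and this sum is at most $\delta$. These events are independent for different $u$. If they all occur, then by induction on the jumps the construction remains valid forever, every jump from $v$ is followed by a return to $v$, and at most time $\delta$ is spent at each neighbour. Thus $\Loc(v)$ holds.
\end{proof}

\begin{lemma}\label{lem:fresh}
There is $c>0$, not depending on $G$ or $v$, such that $Z$ reaches a state that is fresh at $v$ with probability at least $c\,\P[v\in\cR]/\Delta_v$.
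\end{lemma}

\begin{proof}
Set $\lambda_*=\inf_{[\ell_*,\ell^*]}w>0$. Let $\rho$ be the first time at which $X$ is within distance one of $v$, with $\rho=\infty$ if there is none. Let $S$ be the time spent at distance exactly two from $v$ before $\rho\wedge\zeta$. Before $\rho$, each vertex at distance two has an unvisited neighbour at distance one, to which $X$ jumps at rate at least $\lambda_*$. The compensation formula therefore gives
$$\P[\rho<\infty,\ S\le\delta]\ge\lambda_*\E[S\wedge\delta]\ge\lambda_*\delta\,\P[S>\delta].$$
It follows that
$$\P[v\in\cR]\le\P[\rho<\infty]\le\Big(1+\frac1{\lambda_*\delta}\Big)\,\P[\rho<\infty,\ S\le\delta].$$
Consider the event $\{\rho<\infty,\ S\le\delta\}$. If $X_\rho=v$, then $Z_\rho$ is fresh at $v$. Otherwise $X_\rho$ is a neighbour of $v$, visited for the first time, and the total jump rate $q$ from it is at most $\lambda'\Delta_v$. The next jump goes to $v$ and occurs within time $\delta$ with conditional probability at least
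$$\lambda_*\,\frac{1-e^{-q\delta}}{q}\ge\frac{\lambda_*\delta}{1+\lambda'\delta\Delta_v}.$$
The state reached by such a jump is fresh at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Choose $\lambda'>\lambda$ with $(\lambda'/\lambda)^2<1+\epsilon$. Lemmas \ref{lem:star} and \ref{lem:fresh} and the strong Markov property give
$$\P[\Loc(v)]\ge\frac{c}{\Delta_v2^{\Delta_v}}\,e^{-\lambda'\Delta_v\psi(s)}\,\P[v\in\cR],\qquad s=\max(s_0,\lambda'\Delta_v).$$
When $\lambda'\Delta_v\ge s_0$, we have $\lambda'\Delta_v\psi(s)\le(\lambda'/\lambda)^2\Gamma(\Delta_v)$, since $\psi(s)/s$ is decreasing. As $\Gamma(d)/d\to\infty$, this proves \eqref{eq:trap} for large $\Delta_v$. The finitely many other values of $\Delta_v$ only affect the constant.

The events $\Loc(v)$ are disjoint. Summing \eqref{eq:trap} over $v$, we obtain
$$\E\Big[\sum_{v\in\cR}e^{-(1+\epsilon)\Gamma(\Delta_v)}\Big]\le\frac1c .$$
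If $\cR$ is infinite, then by K\"onig's lemma it contains an infinite self-avoiding path starting from $o$. Under the divergence assumption, $\cR$ is therefore almost surely finite, and Proposition \ref{prop:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
There are $\epsilon>0$, $\gamma<1$ and infinitely many $N$ such that $(1+\epsilon)\Gamma(D_N)\le\gamma\log N$. The first $N$ vertices of any path starting from $o$ satisfy $\Delta_v\le D_N$. They contribute at least $N^{1-\gamma}$ to the series in Theorem \ref{thm:paths}, which thus diverges.
\end{proof}

\section{Non localization above the critical growth}\label{sec:nonloc}

We now prove Theorem \ref{thm:main}(b). Here $G$ is the tree with $\deg v=D_{|v|}$, all initial local times equal $\ell=\ell_*$, and $\lambda=w(\ell)$. Since $\kappa>1$, we have $D_n\to\infty$, and we can fix $\theta\in(1/2,1)$ such that
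\begin{equation}\label{eq:summable}
\sum_n e^{-\theta^5\Gamma(D_n)}<\infty.
\end{equation}
Set $K=\sup_{[\ell,\ell+1]}w$. Choose $h,\delta\in(0,1)$ such that $e^{-Kh}>\theta$ and
$$w(\ell+x)\ge\theta\lambda,\qquad 1-e^{-\lambda x}\ge\theta\lambda x\qquad\text{for all }x\in[0,\delta].$$

Let $\T_v$ be the subtree formed by $v$ and its descendants, and let $\cG_v$ be the $\sigma$-field generated by the clocks $N^{ij}$ with $i\in\T_v$. In Lemmas \ref{lem:absorb}--\ref{lem:count}, $X'$ is the VRJP on $\T_{o'}$ started from an arbitrary vertex $o'$, and $L'$ and $\cR'$ are its local times and its range. The event $\{v\in\cR'\}$ is determined by the clocks $N^{ij}$ with $i\notin\T_v$, so it is independent of $\cG_v$. The phrase ``for large $n$'' refers to a threshold that does not depend on $o'$.

\subsection{Absorbing vertices}
Let $\xi_{ij}$ be the first point of $N^{ij}$. If $j$ is a child of $i$, the first jump from $i$ to $j$ occurs exactly when the time spent at $i$ reaches $\xi_{ij}/\lambda$. We call the edge from $i$ to its child $j$ \textit{open} if $\xi_{ij}<\lambda h$ and $\xi_{ji}>Kh$. A child $j$ of a vertex $u$ is called
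\begin{itemize}
\item \textit{early} if $\xi_{uj}\le\lambda\delta$;
\item \textit{absorbing} if $\xi_{ju}>Kh$ and an infinite path of open edges descends from $j$.
\end{itemize}
The event that $j$ is absorbing belongs to $\cG_j$, so it is independent of $\xi_{uj}$.

\begin{lemma}\label{lem:absorb}
Let $u\in\T_{o'}$ and let $j$ be an early absorbing child of $u$. If $X'$ visits $j$, then it never leaves $\T_j$ afterwards.
\end{lemma}

\begin{proof}
Let $j=j_0,j_1,\dots$ be an open descending path. We claim that the time spent at each $j_k$ stays below $h$. Suppose not, and let $t<\zeta$ be the first time at which one of these vertices, say $j_k$, has accumulated time $h$. Up to time $t$, the weights of all vertices of the path are at most $K$. Hence $A^{j_{k+1}j_k}_t\le Kh<\xi_{j_{k+1}j_k}$, and there has been no jump from $j_{k+1}$ to $j_k$. But the process jumped from $j_k$ to $j_{k+1}$ when its time at $j_k$ was $\xi_{j_kj_{k+1}}/\lambda<h$, and it has returned to $j_k$ since then. On a tree this is a contradiction.

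At the first visit to $j$, the local time of $u$ is at most $\ell+\delta$, and it stays fixed until $X'$ leaves $\T_j$. By the claim, $A^{ju}$ remains at most $Kh<\xi_{ju}$. So the jump from $j$ to $u$ never occurs.
\end{proof}

Set $\Theta_u=\min\{\xi_{uj}/\lambda:\ j\text{ is an absorbing child of }u\}$, with $\min\emptyset=\infty$. By Lemma \ref{lem:absorb},
\begin{equation}\label{eq:cap}
L'(u,\infty)-\ell\le\Theta_u\qquad\text{on the event }\{\Theta_u\le\delta\}.
\end{equation}

The edges are open independently, with probability $p=(1-e^{-\lambda h})e^{-Kh}>0$. The open cluster below a vertex of generation $n$ dominates a Galton--Watson tree with Binomial$(D_n-1,p)$ offspring, whose survival probability tends to one as $n\to\infty$. So for large $n$, a vertex of generation $n$ is absorbing with probability at least $\theta$. Also $D_n-1\ge\theta D_n$ for large $n$. By independence of the children, for $|u|=n$ large and $x\in[0,\delta]$,
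\begin{equation}\label{eq:Theta}
\P[\Theta_u\ge x]\le\big(1-\theta(1-e^{-\lambda x})\big)^{D_n-1}\le e^{-\theta^3\lambda D_nx}.
\end{equation}

\subsection{The cost of a trap}

\begin{lemma}\label{lem:cost}
For large $n$ and every $v\in\T_{o'}$ with $|v|=n$,
$$\P[L'(v,\infty)=\infty]\le e^{-\theta^5\Gamma(D_n)}\,\P[v\in\cR'].$$
\end{lemma}

\begin{proof}
For a child $u$ of $v$, let $W_u$ be the total time spent at $u$ by the VRJP on the single edge $\{v,u\}$, started from $v$. If $L'(v,\infty)=\infty$, then by the restriction principle $X'$ runs through the whole of this process, so $L'(u,\infty)-\ell=W_u$. By \eqref{eq:cap}, the event
$$B_u=\{\Theta_u\ge W_u\wedge\delta\}$$
then occurs for every child $u$. This event depends only on $N^{vu}$ and $\cG_u$. The $D_n-1$ events $B_u$ and the event $\{v\in\cR'\}$ are therefore independent.

The variable $W_u$ depends only on $N^{vu}$ and $N^{uv}$, so it is independent of $\Theta_u$. Set $s=\theta^3\lambda D_n$. Since $D_{n+1}\ge D_n$, \eqref{eq:Theta} gives
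$$\P[B_u]\le\E\big[e^{-s(W_u\wedge\delta)}\big]\le e^{-s\delta}+\E\big[e^{-sW_u};\ W_u\le\delta\big].$$
As long as the process on the edge has spent at most time $\delta$ at $u$, it leaves $v$ at rate at least $\theta\lambda$. During this period we may realize it as follows. It leaves $v$ whenever the local time of $v$ reaches a point $x_k$ of a Poisson process of rate $\theta\lambda$, and then stays at $u$ for time $\xi_k/w(x_k)$; further departures occur at the remaining rate. On $\{W_u\le\delta\}$ the local time of $v$ tends to infinity, so $W_u\ge\sum_k\xi_k/w(x_k)$. By \eqref{eq:campbell}, for large $n$,
$$\P[B_u]\le e^{-s\delta}+e^{-\theta\lambda\psi(s)}\le2e^{-\theta^4\lambda\psi(\lambda D_n)}.$$
Here we used $\psi(s)=o(s)$ and $\psi(s)\ge\theta^3\psi(\lambda D_n)$. Since $D_n\to\infty$ and $\psi(\lambda D_n)\to\infty$, the $(D_n-1)$-th power of the right side is at most $e^{-\theta^5\Gamma(D_n)}$ for large $n$.
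\end{proof}

\begin{lemma}\label{lem:count}
If $|o'|$ is large, then for every $n\ge|o'|$ the expected number $m_n$ of vertices of generation $n$ in $\cR'$ is at most $4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:absorb}, at most one vertex $j$ of generation $n+1$ is visited, early and absorbing. The last property has probability at least $1/2$, and is independent of the event that $j$ is visited and early. So the expected number of visited early vertices of generation $n+1$ is at most $2$.

If a child of $u$ is visited and is not early, then $X'$ spends more than time $\delta$ at $u$, and \eqref{eq:cap} forces $\Theta_u>\delta$. This event belongs to $\cG_u$, so it is independent of $\{u\in\cR'\}$. By \eqref{eq:Theta},
$$m_{n+1}\le2+m_nD_ne^{-\theta^3\lambda D_n\delta}\le2+\frac{m_n}2$$
for large $n$. Since $m_{|o'|}=1$, the lemma follows by induction.
\end{proof}

\subsection{Transience with positive probability}

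\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemmas \ref{lem:cost} and \ref{lem:count} and by \eqref{eq:summable}, we can choose $o'\ne o$ so far from $o$ that it is absorbing with probability at least $1/2$ and
$$\P[L'(v,\infty)=\infty\text{ for some }v]\le4\sum_{n\ge|o'|}e^{-\theta^5\Gamma(D_n)}\le\frac14 .$$
The event that $o'$ is absorbing and all local times of $X'$ are finite belongs to $\cG_{o'}$, and has probability at least $1/4$. The event that $o'$ is early and is visited by $X$ is independent of $\cG_{o'}$. It has positive probability, since $X$ may go straight from $o$ to $o'$ with holding times shorter than $\delta$. On the intersection of these two events, Lemma \ref{lem:absorb} applied to the whole tree shows that $X$ stays in $\T_{o'}$ after reaching $o'$. It then coincides with $X'$ up to a time shift. All its local times are thus finite, and it is transient by item 2 of Section \ref{sec:prelim}.
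\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Since $\Gamma$ is increasing and $\Gamma(d)=o(d^2)$, (ii) implies $\kappa=0$ for every $w$, and (i) follows from Theorem \ref{thm:main}(a).

Suppose that (ii) fails. Then $\eta_k=\sup\{D_n^{-2}\log n:\ n\ge2,\ D_n\ge k\}$ is finite and non-increasing in $k$, and tends to zero. Set $a_k=4(\eta_k-\eta_{k+1})+k^{-2}$ for $k\ge1$. Cut $[1,\infty)$ into consecutive intervals, closed on the left, of lengths $ka_k$, and let $w=k$ on the $k$-th interval. This weight is right-continuous and satisfies Hypothesis \ref{hyp}, because $\sum_k ka_k=\infty$ and $\int_1^\infty\rmd t/w(t)=\sum_ka_k<\infty$. Moreover $\lambda=1$, and for every integer $d\ge1$,
$$\Gamma(d)=d^2\sum_{k\ge1}\frac{ka_k}{d+k}\ge\frac{d^2}2\sum_{k\ge d}a_k\ge2d^2\eta_d .$$
Hence $\Gamma(D_n)\ge2\log n$ for $n\ge2$, and (i) fails by Theorem \ref{thm:main}(b).
\end{proof}

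\begin{remark}\label{rem:trees}
On any locally finite tree, and under Hypothesis \ref{hyp} alone, $X$ almost surely either localizes or is transient. Indeed, if $X$ is not transient, then $L(v,\infty)=\infty$ for some $v$. By the restriction principle, $X$ then runs through the whole VRJP on the ball of radius two around $v$. By Proposition \ref{prop:finite}, the other local times in this ball are finite. So $X$ jumps only finitely often from a neighbour of $v$ to a vertex other than $v$. Since it returns to $v$ after the last such jump, $\Loc(v)$ holds. On the trees of Theorem \ref{thm:main}(b), both outcomes have positive probability, as \eqref{eq:trap} shows with $v=o$.
\end{remark}

\end{document}
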